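\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Zq}{\mathbb{Z}/q\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\rk}{rk}

\title[Covering higher-order difference sets]{Covering higher-order difference sets, or,\\ the cost of the Haight--Ruzsa construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that $sA-tA=\Zq$, that $uA-vA$ contains no unit, and that $q$ has no prime factor below $P$. We show that the least possible number of prime factors of $q$ is $(\log P)^{\gamma+o(1)}$, for an explicit integer $\gamma=\gamma(s,t,u,v)$. The same exponent gives the least number of hyperplanes that can cover $uA-vA$ when $sA-tA$ contains a grid of side $P$. For $A-A$ versus $kA$, with no restriction on the primes, the least number of prime factors is $k^{\Theta(k)}$.
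\end{abstract}

\maketitle

\section{Introduction}

\subsection{Covering higher-order difference sets}
If $A$ is a nonempty subset of an abelian group, then $rA$ denotes the set of sums of $r$ elements of $A$, and $0A:=\{0\}$. We write $[n]:=\{1,\ldots,n\}$, and $\omega(q)$ for the number of distinct prime factors of $q$. Logarithms are natural.

Throughout, $s\geq t\geq 0$ and $u\geq v\geq 0$ are integers with $s+t\geq1$ and $u+v\geq 1$. The \emph{defect} of the quadruple $(s,t,u,v)$ is
$$d:=\max(s-u,0)+\max(t-v,0).$$
If $d=0$, then $uA-vA$ contains a translate of $sA-tA$. Kravitz~\cite{kravitz}, building on work of Haight~\cite{haight} and Ruzsa~\cite{ruzsa}, proved that if $d\geq 1$, then some finite $A\subseteq\Z$ has $|sA-tA|>|uA-vA|$.

The proofs in \cite{ruzsa,kravitz} establish something more specific. They produce a product $q$ of large primes and a set $A\subseteq\Zq$ such that
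\begin{equation}\label{eq:main}
sA-tA=\Zq \qquad\text{and}\qquad uA-vA \text{ contains no unit of } \Zq.
\end{equation}
Thus $uA-vA$ is covered by one residue class for each prime, and it is small for that reason. The number of primes used is a tower whose height grows with $u+v$. In this paper we determine how many primes \eqref{eq:main} really requires.

Let $N(P)$ be the least value of $\omega(q)$, over all $q>1$ with no prime factor below $P$, for which some $A\subseteq \Zq$ satisfies \eqref{eq:main}. The problem has a geometric counterpart. Let $H(P)$ be the least number of affine hyperplanes that cover $uA-vA$, over all dimensions $n\geq 1$ and all sets $A\subseteq\R^n$ with
$$sA-tA\supseteq [P]^n.$$
Covering $sA-tA$ itself takes at least $P$ hyperplanes, so $H(P)\geq P$ when $d=0$. For $d\geq 1$, define
$$\gamma:=\begin{cases}
1+\left\lfloor \dfrac{(u+v)-(s+t)}{d}\right\rfloor, &\text{if } u+v\geq s+t;\\
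0, &\text{otherwise}.
\end{cases}$$
Our first theorem identifies $\gamma$ as the growth exponent in both problems, for every quadruple.

\begin{theorem}\label{thm:main}
Suppose that $d\geq 1$. There are $c,C>0$, depending only on $(s,t,u,v)$, such that for all sufficiently large integers $P$, both $N(P)$ and $H(P)$ lie between
$$c\left(\frac{\log P}{\log\log P}\right)^{\gamma} \qquad\text{and}\qquad C(\log P)^{\gamma}.$$
\end{theorem}

For $2A$ versus $A-A$ the exponent is $1$, for $A-A$ versus $kA$ it is $k-1$, for $100A$ versus $99A-99A$ it is $99$, and for $5A-5A$ versus $100A$ it is $19$. The lower bounds assume nothing about how $A$ is built, and in the geometric problem neither the dimension nor the position of the hyperplanes is restricted. For instance, whenever $A-A\supseteq[P]^n$, covering $kA$ takes at least $(\log P)^{k-1-o(1)}$ hyperplanes, and there are sets $A$ for which $O_k((\log P)^{k-1})$ suffice. The proof gives the same bounds for hyperplanes in $\mathbb{F}_P^n$ when $P$ is prime and $sA-tA=\mathbb{F}_P^n$.

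\subsection{Many summands}
Theorem~\ref{thm:main} fixes the quadruple and lets the primes grow. Our second theorem concerns the case of $A-A$ versus $kA$ studied by Haight and Ruzsa. Here we let $k$ grow and allow arbitrary primes. Let $\omega_k$ be the least value of $\omega(q)$, over all $q>1$, for which some $A\subseteq\Zq$ has $A-A=\Zq$ and no unit in $kA$.

\begin{theorem}\label{thm:many}
As $k\to\infty$, we have
$$k^{(1/4-o(1))k}\leq \omega_k\leq k^{(2+o(1))k}.$$
\end{theorem}

In other words, if $A-A=\Zq$, then $kA$ contains a unit as soon as $k$ exceeds a constant multiple of $\log\omega(q)/\log\log\omega(q)$, however large $q$ may be, and this order of magnitude is best possible.

Ruzsa's interest was in the quantity
$$\delta_k:=1-\inf \frac{\log|kA|}{\log|A-A|},$$
where the infimum is over finite $A\subseteq\Z$ with $|A|\geq 2$. He proved that $0<\delta_k\leq 2^{-k}$, and his lower bound is the reciprocal of a tower. One might hope that a more economical version of his construction would match the exponential upper bound. Theorem~\ref{thm:many} rules this out. Let $Z(q)$ be the number of non-units of $\Zq$, and let $\delta_k^*$ be the supremum of $1-\log Z(q)/\log q$ over the moduli $q$ allowed in the definition of $\omega_k$. This is the best power saving that can be obtained by confining $kA$ to the non-units.

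\begin{corollary}\label{cor:saving}
As $k\to\infty$, we have
$$k^{-(2+o(1))k}\leq \delta_k^*\leq k^{-(1/4-o(1))k}.$$
The lower bound also holds for $\delta_k$.
\end{corollary}

We stress that we do not prove a corresponding upper bound for $\delta_k$, since a sumset can be small without being covered by a few residue classes.

\subsection{Relation to earlier work}
Difference covers that are not $k$-sum covers were studied by Jackson, Williamson, and Woodall~\cite{jww}, and Haight~\cite{haight} showed that they exist for every $k$. Ruzsa~\cite{ruzsa} recast Haight's idea in the form \eqref{eq:main}. Nathanson~\cite{nathanson} and Mili\'cevi\'c~\cite{milicevic} adapted it to other groups and to polynomial expressions, and Kravitz~\cite{kravitz} extended it to all sums of dilates. We know of no earlier lower bound on the number of primes in \eqref{eq:main}.

Our constructions keep the framework of \cite{ruzsa,kravitz}. Each element is split into summands by maps that are piecewise linear in every coordinate, and earlier coordinates decide which linear piece is used. The change is that we consult the earlier coordinates only through small separating families of hash functions, of the kind studied by Fredman and Koml\'os~\cite{fk}, and arrange the coordinates in a forest.

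The lower bounds use a device from the sunflower problem: pass to a maximal set of coordinates on which a family is concentrated, so that it is spread out on the others. See Alweiss, Lovett, Wu, and Zhang~\cite{alwz} and the spread approximations of Kupavskii and Zakharov~\cite{kz}. Theorem~\ref{thm:many} also uses the spread lemma of \cite{alwz}, which we quote as Lemma~\ref{lem:spread}. The factor $\log P$ is reminiscent of the logarithmic bounds that come from the set-pair inequality of Bollob\'as~\cite{bollobas} and from Alon's theorem~\cite{alon} on covering by equivalence relations.

\subsection{Open problems}

\subsubsection{The true power saving}
Is $\delta_k=k^{-\Theta(k)}$? We expect so. A positive answer would require a sumset inequality that improves superexponentially on Ruzsa's bound $|kA|\geq|A-A|^{1-2^{-k}}$.

\subsubsection{Sharper bounds}
Can the factor $\log\log P$ be removed from Theorem~\ref{thm:main}? Does $\log\omega_k/(k\log k)$ converge?

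\subsubsection{Dilates and hypersurfaces}
What is the analogue of $\gamma$ for the general sums of dilates treated in \cite{kravitz}? In another direction, a union of $N$ hyperplanes is a hypersurface of degree $N$. Does the lower bound of Theorem~\ref{thm:main} hold for the degree of every hypersurface containing $uA-vA$?

\subsection{Organization of the paper}
Section~\ref{sec:special} treats $A-A$ versus $kA$ and proves Theorem~\ref{thm:many} and Corollary~\ref{cor:saving}. It displays the construction and the obstruction with little notation. Section~\ref{sec:general} refines both arguments until their exponents agree, which proves Theorem~\ref{thm:main}.

\section{Differences and multiple sums}\label{sec:special}

\subsection{The construction}

\begin{proposition}\label{prop:special-upper}
For all integers $k,L\geq 2$, there is a positive integer $N\leq 2^k k!\,L^{k-1}$ with the following property. If $q$ is a product of $N$ distinct primes from the interval $(k,2^L]$, then some $A\subseteq\Zq$ has $A-A=\Zq$ and no unit in $kA$.
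\end{proposition}

As in \cite{ruzsa}, we take $A$ to consist of the elements $\varphi(x)$ and $\varphi(x)+x$ for a suitable function $\varphi$. A sum of $k$ such elements can be made to vanish modulo $p$ if all of the $x$'s involved agree modulo $p$. If they disagree, then a single binary digit separates them into two classes, and we can try again with another prime, treating the two classes separately.

\begin{proof}
A \emph{label} is a pair of integers $(n,e)$ with $n\geq 1$ and $0\leq e\leq n$. We build a forest in which each node carries an ordered list of labels. We call the positions in this list the \emph{classes} of the node. There are $k+1$ roots, carrying the one-term lists $(k,0),\ldots,(k,k)$. To specify a child of a node, choose a class, a way of writing its label as an ordered sum of two labels, and a digit position in $[L]$. The child's list is obtained by replacing the chosen label with the two summands. The depth is at most $k-1$.

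Let $N$ be the number of nodes. Given a node at depth $r$, form a binary word of length $k$ by writing $e$ ones and then $n-e$ zeros for each label $(n,e)$ in its list. The $r$ splittings that led to the node cut this word successively at $r$ distinct places. The word, the sequence of cuts, and the $r$ digit positions determine the node. So there are at most $2^k(k-1)!\,L^r$ nodes at depth $r$, and $N\leq 2^kk!\,L^{k-1}$.

Assign one prime factor $p_\nu$ of $q$ to each node $\nu$, and write $x_\nu$ for the reduction of $x\in\Zq$ modulo $p_\nu$. We recursively define a map $\kappa_\nu$ from $\Zq$ to the classes of $\nu$. At a root there is only one choice. Suppose that $\nu'$ is the child of $\nu$ obtained by splitting the class $c$ with digit position $i$. If $\kappa_\nu(x)\neq c$, then $x$ keeps its class. Otherwise, $\kappa_{\nu'}(x)$ is the first or the second new class according to the $i$-th binary digit of $x_\nu$, viewed as an integer in $[0,p_\nu)$. Define $\varphi:\Zq\to\Zq$ by
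$$\varphi(x)_\nu:=-\frac{e}{n}\,x_\nu, \qquad\text{where $(n,e)$ is the label of $\kappa_\nu(x)$}.$$
This makes sense because $n\leq k<p_\nu$. The set $A:=\{\varphi(x),\ \varphi(x)+x: x\in\Zq\}$ satisfies $A-A=\Zq$.

Every element of $kA$ has the form
$$w=\sum_{h=1}^k\bigl(\varphi(x^{(h)})+\varepsilon_h x^{(h)}\bigr), \qquad \varepsilon_h\in\{0,1\}.$$
Say that a node $\nu$ \emph{fits} if, for each of its classes $c$, with label $(n,e)$, exactly $n$ indices $h$ have $\kappa_\nu(x^{(h)})=c$ and exactly $e$ of these have $\varepsilon_h=1$. One of the roots fits. Let $\nu$ be a fitting node of greatest depth. If two indices in the same class had different values of $x^{(h)}_\nu$, then some binary digit would split that class into two nonempty parts, and a child of $\nu$ would fit. So the indices in each class share a common value $z$ of $x^{(h)}_\nu$. A class with label $(n,e)$ therefore contributes $n\cdot(-e/n)z+ez=0$ to $w_\nu$. Hence $w_\nu=0$, and $w$ is not a unit.
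\end{proof}

\subsection{The obstruction}
We quote the following result of Alweiss, Lovett, Wu, and Zhang~\cite{alwz}, in the sharp form of Frankston, Kahn, Narayanan, and Park~\cite{fknp} and Rao~\cite{rao}. The formulation is that of \cite[Theorem 1.2]{mnsz}, with density $1/2$.

\begin{lemma}[spread lemma]\label{lem:spread}
There is an absolute constant $C_0\geq 2$ such that the following holds for every $n\geq 2$. Let $S$ be a random subset of a finite set $V$ with $|S|\leq n$, and suppose that $\PP(T\subseteq S)\leq (C_0\log n)^{-|T|}$ for all $T\subseteq V$. Then a uniformly random subset of $V$ contains some possible value of $S$ with probability at least $0.9$.
\end{lemma}

If $I$ is a set of prime factors of $q$ and $y\in\Zq$, we write $y_I$ for the vector of reductions of $y$ modulo the primes in $I$. A random element $y$ of $\Zq$ is \emph{$R$-spread on $J$} if $\PP(y_I=\alpha)\leq R^{-|I|}$ for all $I\subseteq J$ and all $\alpha$.

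\begin{lemma}\label{lem:two}
Let $n\geq 2$ and $|J|\leq n$, and suppose that $y$ is $(C_0\log n)$-spread on $J$. Then for every $b\in\Zq$ there are possible values $y',y''$ of $y$ such that no prime in $J$ divides $b+y'+y''$.
\end{lemma}

\begin{proof}
Let $V:=\{(p,\alpha):p\in J,\ \alpha\in\Z/p\Z\}$. The random sets
$$S':=\{(p,y_p):p\in J\} \qquad\text{and}\qquad S'':=\{(p,-b_p-y_p):p\in J\}$$
both satisfy the hypothesis of Lemma~\ref{lem:spread}. So some $W\subseteq V$ contains a possible value of $S'$ while $V\setminus W$ contains a possible value of $S''$. These two values are disjoint, which is the desired conclusion.
\end{proof}

The next lemma shows that four summands can deal with all but a small proportion of the primes, without interfering with the remaining ones.

\begin{lemma}\label{lem:four}
Suppose that $A-A=\Zq$. Let $n\geq 2$, and let $J$ be a set of at most $n$ prime factors of $q$. Then there are $J'\subseteq J$ and $z\in\Zq$ such that
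\begin{equation}\label{eq:product}
\prod_{p\in J'}p\leq (C_0\log n)^{2n}
\end{equation}
and the following holds. For every $b\in\Zq$ there is $w\in 4A$ such that $w_{J'}=z_{J'}$ and no prime in $J\setminus J'$ divides $b+w$.
\end{lemma}

\begin{proof}
Set $R:=C_0\log n$. For each $x\in\Zq$, fix $a(x),a'(x)\in A$ with $a(x)-a'(x)=x$. Now let $x$ be uniformly random.

Choose an inclusion-maximal $I\subseteq J$ for which some event $E=\{a(x)_I=\alpha\}$ has probability at least $R^{-|I|}$; the empty set qualifies. By maximality, $a(x)$ conditioned on $E$ is $R$-spread on $J\setminus I$. Next choose an inclusion-maximal $J'\subseteq I$ for which some event $E'=E\cap\{a'(x)_{J'}=\beta\}$ has $\PP(E'\mid E)\geq R^{-|J'|}$. Then $a'(x)$ conditioned on $E'$ is $R$-spread on $I\setminus J'$. The vector $x_{J'}$ is constant on $E'$, so
$$R^{-2n}\leq \PP(E')\leq \prod_{p\in J'}p^{-1}.$$
This is \eqref{eq:product}.

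Fix $a_0\in a(E)$ and $a_0'\in a'(E')$, and set $z:=2a_0+2a_0'$. Given $b$, Lemma~\ref{lem:two} provides $y_1,y_2\in a'(E')$ such that no prime in $I\setminus J'$ divides $b+2a_0+y_1+y_2$. It then provides $y_3,y_4\in a(E)$ such that no prime in $J\setminus I$ divides $b+y_1+y_2+y_3+y_4$. Both $y_3$ and $y_4$ agree with $a_0$ on $I$, and both $y_1$ and $y_2$ agree with $a_0'$ on $J'$. So $w:=y_1+y_2+y_3+y_4$ works.
\end{proof}

\begin{proposition}\label{prop:special-lower}
For every $\varepsilon\in(0,1)$ there is $C_\varepsilon$ with the following property. If $A-A=\Zq$ and $\omega:=\max(\omega(q),16)$, then $kA$ contains a unit whenever
$$k\geq (4+\varepsilon)\frac{\log\omega}{\log\log\omega}+C_\varepsilon.$$
\end{proposition}

\begin{proof}
Let $J_0$ be the set of prime factors of $q$. Apply Lemma~\ref{lem:four} repeatedly to obtain $J_0\supseteq J_1\supseteq\cdots$; we specify the values of $n$ below. We claim that for each $r$ there is $z^{(r)}\in\Zq$ such that
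\begin{equation}\label{eq:invariant}
\begin{gathered}
\text{for every $b$ there is $w\in (4r)A$ that agrees with $z^{(r)}$ on $J_r$}\\
\text{and for which no prime in $J_0\setminus J_r$ divides $b+w$.}
\end{gathered}
\end{equation}
This is trivial for $r=0$, with $z^{(0)}=0$. To pass from $r$ to $r+1$, take $z$ from the application of Lemma~\ref{lem:four} to $J_r$, and set $z^{(r+1)}:=z^{(r)}+z$. Given $b$, first choose $w'\in 4A$ from that lemma for the shift $b+z^{(r)}$, and then choose $w$ from \eqref{eq:invariant} for the shift $b+w'$. The element $w+w'$ has the required properties.

Set $\eta:=\varepsilon/8$. The primes are distinct, so \eqref{eq:product} gives $|J'|!\leq(C_0\log n)^{2n}$. Hence there is a large $n_0=n_0(\eta)$ such that
$$|J'|\leq n/(\log n)^{1-\eta} \qquad\text{whenever } n\geq n_0.$$
As long as $|J_r|\geq n_0$, we apply the lemma with $n=|J_r|$. Each such step lowers $\log|J_r|$ by at least $(1-\eta)\log\log|J_r|\geq 1$. Write $y:=\log\omega$. While $\log|J_r|\geq y/(\log y)^2$, each step lowers $\log|J_r|$ by at least $(1-\eta)(\log y-2\log\log y)$, and after that at most $y/(\log y)^2+1$ steps remain. So we reach $|J_r|<n_0$ within $(1+2\eta)y/\log y+O_\eta(1)$ steps. One more application, with $n=n_0$, gives \eqref{eq:invariant} for some
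$$r\leq (1+2\eta)\frac{y}{\log y}+O_\eta(1),$$
where now the product $Q$ of the primes in $J_r$ is at most $Q_0:=(C_0\log n_0)^{2n_0}$.

Modulo $Q$, adding $A$ strictly enlarges every nonempty proper subset, since a set that is not enlarged is invariant under $A-A$. Thus if $k\geq 4r+Q_0$, there is $b\in(k-4r)A$ with $b+z^{(r)}\equiv 1\pmod Q$. For the corresponding $w$ in \eqref{eq:invariant}, the element $b+w\in kA$ is a unit.
\end{proof}

\subsection{Deduction of Theorem~\ref{thm:many} and Corollary~\ref{cor:saving}}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
Proposition~\ref{prop:special-lower} shows that $\omega_k\to\infty$ and that $k\leq(4+o(1))\log\omega_k/\log\log\omega_k$, which gives the lower bound. For the upper bound, take $L:=\lceil 4k\log k\rceil$ in Proposition~\ref{prop:special-upper}. Then $N\leq k^{(2+o(1))k}$, while $2^L\geq k^{2.7k}$. So for large $k$ the interval $(2^{L-1},2^L]$ contains at least $N$ primes, and all of them exceed $4kN$.
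\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:saving}]
If $p$ is the least prime factor of $q$, then $Z(q)\geq q/p$ and $q\geq p^{\omega(q)}$. Hence $1-\log Z(q)/\log q\leq 1/\omega(q)$, and so $\delta_k^*\leq 1/\omega_k$.

The modulus just constructed has $Z(q)\leq q\sum_{p\mid q}1/p\leq q/(4k)$ and $\log q\leq NL\leq k^{(2+o(1))k}$. This gives the lower bound on $\delta_k^*$. Lifting the set $A$ to $A'\subseteq[q]$, we get $|A'-A'|\geq q$ and $|kA'|\leq k|kA|\leq q/4$. Hence $\delta_k\geq\log 4/\log q$.
\end{proof}

\section{Arbitrary quadruples}\label{sec:general}

Fix $(s,t,u,v)$ with $d\geq 1$. Implied constants in this section depend only on this quadruple. Set $\ell:=s+t$ and $m:=u+v$. Let $\lambda\in\{\pm1\}^\ell$ have $s$ positive entries, and let $\mu\in\{\pm1\}^m$ have $u$ positive entries. Notice that
\begin{equation}\label{eq:matching}
\min(s,v)+\min(t,u)\leq \min(s,u)+\min(t,v)=\ell-d.
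\end{equation}

\subsection{Strategy}
Both halves of the proof work with representations
\begin{equation}\label{eq:representation}
x=\lambda_1a_1(x)+\cdots+\lambda_\ell a_\ell(x), \qquad a_i(x)\in A,
\end{equation}
and with elements of $uA-vA$ of the form
\begin{equation}\label{eq:element}
w=\sum_{h=1}^m\mu_h\,a_{\iota(h)}(x^{(h)}), \qquad \iota:[m]\to[\ell].
\end{equation}
We call $\iota(h)$ the \emph{type} of $h$.

In the construction, each splitting of a class costs a factor of $O(\log P)$. We save on splittings by observing that the elements $x^{(h)}$ in a class need not all agree in a coordinate for that coordinate to vanish. A class has to be split only if the partial sums over its groups of agreeing indices suffice, formally, to recover $x$. We will see that this can happen at most $\gamma$ times in succession.

The lower bound runs this process backwards. A collection of summands that determines $x$ can be used to cut down the number of relevant primes or hyperplanes by a factor of about $\log P$. The first such collection needs $\ell$ summands. Afterwards we reuse their total as a single summand, and $d$ fresh summands are enough to determine $x$ again. This allows $\gamma$ rounds.

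\subsection{The construction}

\begin{proposition}\label{prop:upper}
For all sufficiently large $P$, there is a positive integer $N=O((\log P)^\gamma)$ with the following property. Let $F_1,\ldots,F_N$ be fields, each of characteristic $0$ or at least $P$, and let $X_j\subseteq F_j$ be nonempty sets with $|X_j|\leq P^2$. Then there is a finite set $A\subseteq F_1\times\cdots\times F_N$ such that $sA-tA\supseteq X_1\times\cdots\times X_N$ and every element of $uA-vA$ has a zero coordinate.
\end{proposition}

Fix a type function $\iota:[m]\to[\ell]$. For $B\subseteq[m]$, let
$$f_B:=\sum_{h\in B}\mu_h e_{\iota(h)}\in\Z^\ell,$$
where $e_1,\ldots,e_\ell$ is the standard basis. A partition $\cR$ of a nonempty set $B\subseteq[m]$ is \emph{spanning} if $\lambda$ lies in the rational span of $\{f_C:C\in\cR\}$. For each partition $\cR$ that is not spanning, fix $\theta^{\cR}\in\Q^\ell$ with
\begin{equation}\label{eq:theta}
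\langle\theta^{\cR},\lambda\rangle=1 \qquad\text{and}\qquad \langle\theta^{\cR},f_C\rangle=0 \quad\text{for all } C\in\cR.
\end{equation}
For a partition with one part, this is the building block of \cite[Claim 3.3]{kravitz}. Define
$$\Gamma(n):=\begin{cases}1+\lfloor (n-\ell)/d\rfloor, &\text{if } n\geq\ell;\\ 0, &\text{otherwise},\end{cases}$$
so that $\gamma=\Gamma(m)$.

\begin{claim}[depth]\label{claim:depth}
If $\cR$ is a spanning partition of $B$, then $\sum_{C\in\cR}\Gamma(|C|)\leq\Gamma(|B|)-1$.
\end{claim}

\begin{proof}
Every entry of $\lambda$ is nonzero, so every type occurs in $B$. Thus $m\geq|B|\geq\ell$. It follows that $\ell\geq 2d$. Indeed, we cannot have both $s>u$ and $t>v$. In the first case $d=s-u\leq\ell-m/2\leq\ell/2$, and in the second case $d=t-v\leq t\leq\ell/2$.

Call a part \emph{large} if it has at least $\ell$ elements. Only large parts contribute to the sum. If there are none, then the claim holds because $\Gamma(|B|)\geq1$. If there are $n\geq 2$ of them, then
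$$\sum_{C\in\cR}\Gamma(|C|)\leq n+\left\lfloor\frac{|B|-n\ell}{d}\right\rfloor\leq n+\left\lfloor\frac{|B|-\ell}{d}\right\rfloor-2(n-1)\leq\Gamma(|B|)-1.$$

Suppose finally that $C$ is the only large part. It suffices to show that $|B|-|C|\geq d$. Let $D:=\iota(B\setminus C)$. Since $\cR$ is spanning, there is $c\in\Q$ such that $\lambda_i=c\,(f_C)_i$ for all $i\notin D$. If $c=0$, then $D=[\ell]$. If $c>0$, then each $i\notin D$ is the type of some $h\in C$ with $\mu_h=\lambda_i$, so there are at most $\min(s,u)+\min(t,v)$ such $i$. If $c<0$, then in the same way there are at most $\min(s,v)+\min(t,u)$ such $i$. By \eqref{eq:matching}, we have $|B|-|C|\geq|D|\geq d$ in every case.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Let $M$ be the number of partitions of $[m]$, and set $K:=\lceil 3Mm^{m+1}\log P\rceil$. We use the following standard fact. If $Y$ and $\cR$ are nonempty sets with $|Y|\leq P^{2M}$ and $|\cR|\leq m$, then there are maps $g_1,\ldots,g_K:Y\to\cR$ such that
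\begin{equation}\label{eq:hash}
\text{every injection $\cR\to Y$ has some $g_i$ as a left inverse.}
\end{equation}
To see this, choose the maps independently and uniformly at random. The probability of failure is at most $P^{2Mm}(1-m^{-m})^K<1$.

\medskip\noindent\textbf{The forest.}
We build one rooted tree for each type function $\iota$. Each node $\nu$ carries a partition $\cP_\nu$ of $[m]$, and the root carries the partition with one part. The children of $\nu$ are indexed by the triples $(B,\cR,i)$, where $B\in\cP_\nu$, $\cR$ is a spanning partition of $B$, and $i\in[K]$. The partition of such a child is obtained from $\cP_\nu$ by replacing $B$ with the parts of $\cR$. The nonnegative quantity $\sum_{B\in\cP_\nu}\Gamma(|B|)$ equals $\gamma$ at the root, and by Claim~\ref{claim:depth} it drops by at least $1$ from a node to its child. So the depth is at most $\gamma$, and the forest has $O(K^\gamma)$ nodes.

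If $\cQ$ refines $\cP_\nu$ and $B\in\cP_\nu$, write $\cQ|_B$ for the induced partition of $B$. Our coordinates are the pairs $(\nu,\cQ)$ such that $\cQ$ refines $\cP_\nu$ and none of the partitions $\cQ|_B$ is spanning. Each node has at most $M$ coordinates. It has at least one, namely $\cQ=\cP_\nu$, because Claim~\ref{claim:depth} shows that a partition with one part is never spanning. Let $N=O((\log P)^\gamma)$ be the total number of coordinates, and identify them with $[N]$.

\medskip\noindent\textbf{The set.}
Let $X:=X_1\times\cdots\times X_N$. For $x\in X$, let $x_\nu$ be the vector of its coordinates at the node $\nu$. This vector ranges over a set $Y_\nu$ of size at most $P^{2M}$. We recursively define maps $\kappa_\nu:X\to\cP_\nu$. At a root there is only one choice. For each $\nu$, each $B\in\cP_\nu$, and each spanning partition $\cR$ of $B$, fix $g_1,\ldots,g_K:Y_\nu\to\cR$ satisfying \eqref{eq:hash}. At the child $\nu'$ indexed by $(B,\cR,i)$, set
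$$\kappa_{\nu'}(x):=\begin{cases} g_i(x_\nu), &\text{if }\kappa_\nu(x)=B;\\ \kappa_\nu(x), &\text{otherwise}.\end{cases}$$
For $i\in[\ell]$ and $x\in X$, define $a_i(x)\in F_1\times\cdots\times F_N$ by
$$a_i(x)_{(\nu,\cQ)}:=\theta^{\cQ|_B}_i\,x_{(\nu,\cQ)}, \qquad\text{where } B=\kappa_\nu(x).$$
Here $\theta^{\cQ|_B}$ is taken with respect to the type function of the tree containing $\nu$. The finitely many rationals involved do not depend on $P$, so they make sense in every $F_j$ once $P$ is large. Let $A:=\{a_i(x):i\in[\ell],\ x\in X\}$. The first equation in \eqref{eq:theta} gives \eqref{eq:representation} for all $x\in X$, so $sA-tA\supseteq X$.

\medskip\noindent\textbf{A zero coordinate.}
Take $w\in uA-vA$ and write it as in \eqref{eq:element}. Say that a node $\nu$ in the tree of $\iota$ \emph{fits} if $h\in\kappa_\nu(x^{(h)})$ for all $h\in[m]$. The root fits. Let $\nu$ be a fitting node of greatest depth, and let $\cQ$ be the partition obtained by dividing each part of $\cP_\nu$ according to the value of $x^{(h)}_\nu$.

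Suppose that $\cR:=\cQ|_B$ is spanning for some $B\in\cP_\nu$. Sending $C\in\cR$ to the common value of $x^{(h)}_\nu$ for $h\in C$ defines an injection $\cR\to Y_\nu$. If $g_i$ is a left inverse of it, then the child indexed by $(B,\cR,i)$ fits, contrary to the choice of $\nu$. Hence $(\nu,\cQ)$ is a coordinate. Let $z_C$ be the common value of $x^{(h)}_{(\nu,\cQ)}$ for $h\in C$. By \eqref{eq:theta},
$$w_{(\nu,\cQ)}=\sum_{B\in\cP_\nu}\ \sum_{C\in\cQ|_B}\langle\theta^{\cQ|_B},f_C\rangle\, z_C=0. \qedhere$$
\end{proof}

\subsection{The obstruction}
We treat two settings together. Each consists of an abelian group $G$, a finite set $\Omega\subseteq G$, and homomorphisms $\pi_1,\ldots,\pi_N$ defined on $G$, where $N\geq1$ and $P\geq 2$.
\begin{enumerate}[(a)]
\item $G=\Omega=\Zq$, and the $\pi_j$ are the reductions modulo distinct prime factors of $q$, each of which is at least $P$.
\item $G=F^n$ for a field $F$, the set $\Omega$ is the $n$-th Cartesian power of a $P$-element subset of $F$, and the $\pi_j$ are nonzero linear functionals.
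\end{enumerate}

\begin{proposition}\label{prop:lower}
In either setting, let $A\subseteq G$ satisfy $sA-tA\supseteq\Omega$. Suppose that there are $c_1,\ldots,c_N$ such that every $w\in uA-vA$ has $\pi_j(w)=c_j$ for some $j$. Then
$$N\geq\left(\frac{\log P}{(\gamma+\ell+2)\log(N+1)}\right)^{\gamma}.$$
\end{proposition}

The \emph{closure} of $J\subseteq[N]$ is the set of $j$ such that $\ker\pi_j\supseteq\bigcap_{i\in J}\ker\pi_i$. The \emph{rank} $\rk J$ is $|J|$ in setting (a), where every set is closed, and is the dimension of the span of $\{\pi_j:j\in J\}$ in setting (b). We need the following elementary facts.
\begin{enumerate}[(R1)]
\item Intersections of closed sets are closed, and $\emptyset$ is the only set of rank $0$. Adjoining a new index to a closed set and taking the closure raises the rank by $1$.
\item A closed set of rank $r$ is the closure of a set of size $r$. Hence for real $\rho\geq0$, at most $(N+1)^\rho$ closed sets have rank at most $\rho$.
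\item A subset of $\Omega$ on which $\pi_j$ is constant for all $j\in J$ has size at most $P^{-\rk J}|\Omega|$.
\end{enumerate}

\begin{lemma}\label{lem:class}
Let $J\subseteq[N]$ be closed, let $U\subseteq\Omega$ be nonempty, and let $g_1,\ldots,g_e:\Omega\to G$ be functions. Then there are a closed set $J'\subseteq J$ and a set $E\subseteq U$ with $|E|\geq(N+1)^{-e\rk J}|U|$ such that:
\begin{enumerate}[(i)]
\item $\pi_j\circ g_i$ is constant on $E$ for all $j\in J'$ and $i\in[e]$;
\item for every $b\in G$ there are $x_1,\ldots,x_e\in E$ such that $\pi_j\bigl(b+g_1(x_1)+\cdots+g_e(x_e)\bigr)\neq c_j$ for all $j\in J\setminus J'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the choices of $E\subseteq U$ and closed sets $I_1,\ldots,I_e\subseteq J$ such that $\pi_j\circ g_i$ is constant on $E$ whenever $j\in I_i$, and
$$|E|\geq(N+1)^{-(\rk I_1+\cdots+\rk I_e)}|U|.$$
One choice is $E=U$ with all $I_i$ empty. Take a choice that maximizes $\rk I_1+\cdots+\rk I_e$, and set $J':=I_1\cap\cdots\cap I_e$. The size bound and (i) are immediate.

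If $j\in J\setminus I_i$, then $\pi_j\circ g_i$ takes each value on fewer than $|E|/(N+1)$ points of $E$. Otherwise we could restrict $E$ to those points and replace $I_i$ with the closure of $I_i\cup\{j\}$, contradicting maximality. Now choose $x_1,\ldots,x_e\in E$ independently and uniformly at random. Each $j\in J\setminus J'$ lies outside some $I_i$. Conditioning on the variables other than $x_i$, we see that the inequation in (ii) fails for this $j$ with probability less than $1/(N+1)$. A union bound gives (ii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
There is nothing to prove if $\gamma=0$, so assume that $m\geq\ell$. Fix a representation \eqref{eq:representation} for each $x\in\Omega$.

We first distribute the summands among the rounds. By \eqref{eq:matching}, there are a set $B_1\subseteq[m]$, a bijection $\iota:B_1\to[\ell]$, and a set $D\subseteq[\ell]$ of size $d$ such that $\mu_h=\lambda_{\iota(h)}$ whenever $\iota(h)\notin D$. Since $\ell+(\gamma-1)d\leq m$, we can choose
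$$\emptyset=B_0\subset B_1\subset\cdots\subset B_\gamma\subseteq[m]$$
and extend $\iota$ so that it maps $B_r\setminus B_{r-1}$ bijectively onto $D$ for each $2\leq r\leq\gamma$. Define
$$g_h(x):=\mu_h a_{\iota(h)}(x) \quad (h\in B_\gamma) \qquad\text{and}\qquad \sigma_r(x):=\sum_{h\in B_r}g_h(x).$$
The key property is that for each $1\leq r\leq\gamma$,
\begin{equation}\label{eq:determines}
\text{$x$ is a fixed integer combination of $\sigma_{r-1}(x)$ and the $g_h(x)$ with $h\in B_r\setminus B_{r-1}$.}
\end{equation}
For $r=1$ this holds because every type occurs in $B_1$. For $r\geq2$, the coefficient of $a_i(x)$ in $\sigma_{r-1}(x)$ is $\lambda_i$ for every $i\notin D$. So $x-\sigma_{r-1}(x)$ is an integer combination of the $a_i(x)$ with $i\in D$, and these are the $g_h(x)$ with $h\in B_r\setminus B_{r-1}$, up to sign. Set
$$\eta:=\frac{(\gamma+\ell+2)\log(N+1)}{\log P}.$$

\begin{claim}[reusing the summands]\label{claim:reuse}
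For each $0\leq r\leq\gamma$ there are a set $\Omega_r\subseteq\Omega$ with $|\Omega_r|\geq2^{-r}|\Omega|$, and closed sets $J_r(x)$ of rank at most $\eta^rN$ for $x\in\Omega_r$, with the following property. For all $x\in\Omega_r$ and $b\in G$, there is $w\in\sum_{h\in B_r}\mu_hA$ such that
\begin{equation}\label{eq:reuse}
\pi_j(w)=\pi_j(\sigma_r(x)) \quad\text{for } j\in J_r(x), \qquad\quad \pi_j(b+w)\neq c_j \quad\text{for } j\notin J_r(x).
\end{equation}
\end{claim}

Here $\mu_hA$ means $A$ or $-A$ according to the sign of $\mu_h$.

\begin{proof}[Proof of Claim~\ref{claim:reuse}]
For $r=0$, take $\Omega_0:=\Omega$, $J_0(x):=[N]$, and $w:=0$. Now let $1\leq r\leq\gamma$, assume the claim for $r-1$, and set $\rho:=\eta^{r-1}N$.

\medskip\noindent\textbf{Defining $\Omega_r$ and $J_r$.}
We remove disjoint classes from $\Omega_{r-1}$ one at a time, for as long as at least half of $\Omega_{r-1}$ remains. At each stage, (R2) shows that $J_{r-1}$ takes a single value $J$ on a set $U$ of at least $2^{-r}(N+1)^{-\rho}|\Omega|$ remaining points. Apply Lemma~\ref{lem:class} to $J$, to $U$, and to the at most $\ell+1$ functions $\sigma_{r-1}$ and $g_h$ ($h\in B_r\setminus B_{r-1}$). This yields a class $E\subseteq U$ and a closed set $J'\subseteq J$. Remove $E$, and set $J_r(x):=J'$ for all $x\in E$. Let $\Omega_r$ be the union of the removed classes. Then $|\Omega_r|\geq|\Omega_{r-1}|/2$.

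\medskip\noindent\textbf{The rank.}
Consider one of the classes $E$, with its sets $J'\subseteq J$. If $\rho<1$, then $J'=J=\emptyset$. Suppose that $\rho\geq1$. By \eqref{eq:determines} and Lemma~\ref{lem:class}(i), each $\pi_j$ with $j\in J'$ is constant on $E$. So (R3) gives
$$P^{-\rk J'}\geq\frac{|E|}{|\Omega|}\geq2^{-r}(N+1)^{-(\ell+2)\rho}\geq(N+1)^{-(\gamma+\ell+2)\rho}.$$
In both cases $\rk J'\leq\eta\rho=\eta^rN$.

\medskip\noindent\textbf{Choosing $w$.}
Let $x\in E$ and $b\in G$. By Lemma~\ref{lem:class}(ii), there are points $x_0\in E$ and $x_h\in E$ ($h\in B_r\setminus B_{r-1}$) such that $y:=\sum_{h\in B_r\setminus B_{r-1}}g_h(x_h)$ satisfies
\begin{equation}\label{eq:middle}
\pi_j\bigl(b+\sigma_{r-1}(x_0)+y\bigr)\neq c_j \qquad\text{for all } j\in J\setminus J'.
\end{equation}
We have $J_{r-1}(x_0)=J$. Apply the induction hypothesis to the point $x_0$ and the shift $b+y$, let $w'$ be the resulting element, and set $w:=w'+y$. There are three kinds of indices to check.
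\begin{itemize}
\item If $j\notin J$, then $\pi_j(b+w)\neq c_j$ by the choice of $w'$.
\item If $j\in J\setminus J'$, then $\pi_j(w')=\pi_j(\sigma_{r-1}(x_0))$, so $\pi_j(b+w)\neq c_j$ by \eqref{eq:middle}.
\item If $j\in J'$, then Lemma~\ref{lem:class}(i) lets us replace $x_0$ and every $x_h$ with $x$, so $\pi_j(w)=\pi_j(\sigma_{r-1}(x_0)+y)=\pi_j(\sigma_r(x))$.
\end{itemize}
This proves \eqref{eq:reuse}.
\end{proof}

Suppose now that $\eta^\gamma N<1$. Take any $x\in\Omega_\gamma$; then $J_\gamma(x)=\emptyset$. Let $b$ be any element of $\sum_{h\in[m]\setminus B_\gamma}\mu_hA$. The claim produces an element $b+w\in uA-vA$ with $\pi_j(b+w)\neq c_j$ for all $j\in[N]$, contrary to hypothesis. Therefore $N\geq\eta^{-\gamma}$.
\end{proof}

\subsection{Deduction of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $N=O((\log P)^\gamma)$ be as in Proposition~\ref{prop:upper}. For large $P$ there are distinct primes $p_1,\ldots,p_N\in[P,P^2]$. Taking $X_j=F_j=\Z/p_j\Z$ and using the Chinese Remainder Theorem, we obtain \eqref{eq:main} with $q=p_1\cdots p_N$. Hence $N(P)\leq N$. Taking instead $F_j=\R$ and $X_j=[P]$, we obtain $A\subseteq\R^N$ such that $sA-tA\supseteq[P]^N$ and the coordinate hyperplanes cover $uA-vA$. Hence $H(P)\leq N$.

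For the lower bounds, let $N'$ denote either $N(P)$ or $H(P)$. Apply Proposition~\ref{prop:lower}, in setting (a) with all $c_j=0$ for the first quantity, and in setting (b) for the second. The upper bound just proved gives $\log(N'+1)=O(\log\log P)$. It follows that $N'\geq c(\log P/\log\log P)^\gamma$ for some $c>0$ depending only on the quadruple.
\end{proof}

\begin{thebibliography}{99}

\bibitem{alon} N. Alon, Covering graphs by the minimum number of equivalence relations. \emph{Combinatorica} \textbf{6} (1986), 201--206.

\bibitem{alwz} R. Alweiss, S. Lovett, K. Wu, and J. Zhang, Improved bounds for the sunflower lemma. \emph{Ann. of Math.} \textbf{194} (2021), 795--815.

\bibitem{bollobas} B. Bollob\'as, On generalized graphs. \emph{Acta Math. Acad. Sci. Hungar.} \textbf{16} (1965), 447--452.

\bibitem{fknp} K. Frankston, J. Kahn, B. Narayanan, and J. Park, Thresholds versus fractional expectation-thresholds. \emph{Ann. of Math.} \textbf{194} (2021), 475--495.

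\bibitem{fk} M. L. Fredman and J. Koml\'os, On the size of separating systems and families of perfect hash functions. \emph{SIAM J. Algebraic Discrete Methods} \textbf{5} (1984), 61--68.

\bibitem{haight} J. A. Haight, Difference covers which have small $k$-sums for any $k$. \emph{Mathematika} \textbf{20} (1973), 109--118.

\bibitem{jww} T. H. Jackson, J. H. Williamson, and D. R. Woodall, Difference-covers that are not $k$-sum-covers I. \emph{Proc. Cambridge Philos. Soc.} \textbf{72} (1972), 425--438.

\bibitem{kravitz} N. Kravitz, Inequalities among higher-order difference sets, or, remarks on a construction of Ruzsa. Preprint, arXiv:2606.27087 (2026).

\bibitem{kz} A. Kupavskii and D. Zakharov, Spread approximations for forbidden intersections problems. arXiv:2203.13379 (2022).

\bibitem{milicevic} L. Mili\'cevi\'c, Small sets with large difference sets. arXiv:1705.08760 (2017).

\bibitem{mnsz} E. Mossel, J. Niles-Weed, N. Sun, and I. Zadik, A second moment proof of the spread lemma. arXiv:2209.11347 (2022).

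\bibitem{nathanson} M. B. Nathanson, The Haight--Ruzsa method for sets with more differences than multiple sums. arXiv:1604.03015 (2016).

\bibitem{rao} A. Rao, Coding for sunflowers. \emph{Discrete Anal.} (2020), Paper No. 2.

\bibitem{ruzsa} I. Z. Ruzsa, More differences than multiple sums. Preprint, arXiv:1601.04146 (2016).

\end{thebibliography}

\end{document}
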